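\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,lmodern}
\usepackage[colorlinks]{hyperref}
\setlist{itemsep=1pt,topsep=2pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\dd}{\mathinner{\ldotp\ldotp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\Sync}{\mathsf{Sync}}
\newcommand{\Hop}{\textsc{Hop}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\lcp}{lcp}
\DeclareMathOperator{\lcs}{lcs}
\newcommand{\problem}[2]{\begin{center}\fbox{\begin{minipage}{0.95\textwidth}\textsc{#1}\\ #2\end{minipage}}\end{center}}

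\title{Internal Pattern Matching Queries with One Bit of Redundancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An Internal Pattern Matching (IPM) query asks for the occurrences of one fragment of a text $T\in[0\dd\sigma)^n$ inside another fragment, less than twice as long. Kociumaka, Radoszewski, Rytter, and Waleń answer such queries in constant time using $\Oh(n\log\sigma)$ bits, after $\Oh(n/\log_\sigma n)$-time preprocessing.

We reduce the space to $\ceil{n\log\sigma+n^{-c}}$ bits, \emph{including the text}, for any constant $c$. If $\sigma$ is a power of two, this is $n\log\sigma+1$ bits. Queries still take constant worst-case time, with the help of a text-independent table of $\Oh(n^\eps)$ bits, and the construction is still deterministic and takes $\Oh(n/\log_\sigma n)$ time. The same encoding supports substring extraction and Longest Common Extension (LCE) queries in constant time. To our knowledge, constant time was not known for IPM or LCE queries even with $(1+o(1))\,n\log\sigma$ bits.

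The space bound is tight. For words of $\Theta(\log n)$ bits, constant query time requires $n\log\sigma+n^{-\Oh(1)}$ bits, and with exactly $n\log\sigma$ bits some query must read at least $\floor{n/2}\log\sigma$ of them. We also obtain constant-time queries in $nH_k(T)+o(n\log\sigma)$ bits for $k=o(\log_\sigma n)$, where $H_k$ is the $k$th order empirical entropy.
\end{abstract}

\section{Introduction}

An \emph{internal query} is a question about fragments of a fixed text $T$, each specified by its two endpoints. Two such queries are used as primitives throughout string algorithmics. The older one is due to Landau and Vishkin~\cite{LV}.

\problem{Longest Common Extension (LCE) Queries}{Given fragments $x,y$ of $T$, return the length $\lcp(x,y)$ of their longest common prefix (forward query) or the length $\lcs(x,y)$ of their longest common suffix (backward query).}

The other one is the internal form of exact pattern matching, studied by Kociumaka, Radoszewski, Rytter, and Waleń~\cite{KRRW}.

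\problem{Internal Pattern Matching (IPM) Queries}{Given fragments $x,y$ of $T$ with $|y|<2|x|$, return the starting positions of the occurrences of $x$ within $y$, as an arithmetic progression.}

For $T\in[0\dd\sigma)^n$, both kinds of queries can be answered in $\Oh(1)$ time by a data structure of $\Oh(n\log\sigma)$ bits built in $\Oh(n/\log_\sigma n)$ time. This was proved by Kempa and Kociumaka~\cite{KK} for LCE queries, and it is the main theorem of~\cite{KRRW} for IPM queries. These structures keep, next to the text, an index larger than the text itself. We show that the index can be had for one bit, and not for less.

We work in the word RAM model with words of at least $\log n$ bits and the usual arithmetic and bitwise operations; logarithms are binary by default. We assume $2\le\sigma=n^{\Oh(1)}$. The input is \emph{packed}, with $\ceil{\log\sigma}$ bits per symbol. As usual for succinct data structures, $n$ and $\sigma$ are known to the query algorithm. A table is \emph{universal} if it does not depend on the contents of $T$. An \emph{extraction query} returns the symbols of a given fragment of length $\Oh(\log_\sigma n)$.

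\subsection{The Space Complexity of IPM Queries}

\begin{theorem}[Main result]\label{thm:main}
Fix constants $c\ge1$ and $0<\eps<1$. Every text $T\in[0\dd\sigma)^n$ can be encoded in
\[\ceil{n\log\sigma+n^{-c}}\]
bits so that, given the encoding and a universal table of $\Oh(n^\eps)$ bits, extraction, LCE, and IPM queries take $\Oh(1)$ worst-case time. The encoding and the table can be constructed deterministically in $\Oh(n/\log_\sigma n)$ time from the packed text.
\end{theorem}

The size is never more than one bit above the counting bound $\ceil{n\log\sigma}$. It meets that bound unless $n\log\sigma$ is an integer or lies less than $n^{-c}$ below one. The next theorem shows that this exception is unavoidable.

\begin{theorem}\label{thm:lb}
Consider an injective encoding of $[0\dd\sigma)^n$ into $n\log\sigma+r$ bits, and let $h=\floor{n/2}$. Suppose that a deterministic algorithm, with free access to any universal table, answers the IPM query or the LCE query for $x=T[0\dd h)$ and $y=T[h\dd2h)$ by probing at most $t$ cells of $w$ bits. Then
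\[2^{-tw}\le r+\sigma^{-h}.\]
In particular, $tw=\Oh(\log n)$ forces $r\ge n^{-\Oh(1)}$, and $r=0$ forces $tw\ge h\log\sigma$.
\end{theorem}

For binary texts and $w=\Theta(\log n)$, the query time is therefore $\Omega(n/\log n)$ with $n$ bits and $\Oh(1)$ with $n+1$ bits.

The universal table is shared by all texts with the same $n$ and $\sigma$. A reader who prefers to charge for it obtains $n\log\sigma+\Oh(n^\eps)$ bits in total. If $\sigma$ is a power of two, queries need the table, apart from $\Oh(1)$ word constants, only to find one word-sized string in another. It can then be replaced by the word-size matching instruction of Ben-Kiki et al.~\cite{BK}, and LCE queries do not need it at all. We do not know whether IPM queries can do without both the table and the instruction.

\subsection{Applications}

\paragraph{Other internal queries.}
The reductions in~\cite{KRRW} access the text only through LCE and IPM queries. Hence, the encoding of Theorem~\ref{thm:main} also answers \textsc{Prefix-Suffix}, \textsc{Periodic Extension}, and \textsc{Cyclic Equivalence Queries} in $\Oh(1)$ time, and reports all periods of a fragment $x$ in $\Oh(\log|x|)$ time. It also implements each operation of the \texttt{PILLAR} model~\cite{CKW} in $\Oh(1)$ time.

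\paragraph{Compressible texts.}
Applying Theorem~\ref{thm:main} to a suitably compressed form of $T$ gives the following result. Its space bound is the one that Ferragina and Venturini~\cite{FV} achieve for extraction alone.

\begin{theorem}\label{thm:entropy}
If $\sigma\le n^{1/10}$, then every text $T\in[0\dd\sigma)^n$ has a representation that answers extraction, LCE, and IPM queries in $\Oh(1)$ time and, for all $k\ge0$ simultaneously, occupies
\[nH_k(T)+\Oh\!\left(\frac{n\,(k\log\sigma+\log\log n)}{\log_\sigma n}\right)\]
bits, with all tables included.
\end{theorem}

The sublinear construction time is claimed for Theorem~\ref{thm:main} only.

\subsection{Related Work}

The closest earlier result is due to Prezza~\cite{Pre}. He replaces the text by Karp--Rabin fingerprints of its prefixes and obtains an encoding of $n\log\sigma+\Theta(\log n)$ bits that tests two fragments for \emph{equality} in constant time. LCE queries then take $\Oh(\log n)$ time by binary search, and IPM queries are not considered. His construction is randomized. Its Monte Carlo version works in place, whereas ours uses $\Oh(n/\log_\sigma n)$ words of working space.

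For a read-only text, Bathie, Charalampopoulos, and Starikovskaya~\cite{BCS} answer IPM queries in $\Oh(\tau+\log n\log^3\log n)$ time with $\widetilde{\Oh}(n/\tau)$ extra words. Kosolobov~\cite{Kos} proved that, for read-only texts over large alphabets with one symbol per cell, constant-time LCE queries need $\Omega(n\log n)$ extra bits. Re-encoding the text is thus necessary for Theorem~\ref{thm:main}. For highly repetitive texts, Duyster and Kociumaka~\cite{DK} answer IPM queries in $\Oh(\log n)$ time in space governed by the substring complexity, and Tanimura et al.~\cite{Tan} answer LCE queries in constant time in space that depends on the LZ77 size. These repetition-aware bounds are incomparable with ours.

\subsection{Technical Contributions}

\paragraph{Only long repeats need an index.}
Let $\ell=C\ceil{\log_\sigma n}$ for a large constant $C$. Fragments of length $\Oh(\ell)$ fit in $\Oh(1)$ words and can be processed directly. A query about longer fragments is non-trivial only if they occur more than once. In Section~\ref{sec:repeats}, we cut $T$ into blocks of length $\ell$ and find a set $K$ of blocks such that each of them has a copy elsewhere and every long repeat stays close to $K$. We then index only the neighborhood of $K$. Using synchronizing sets (Section~\ref{sec:phrases}), this takes $\Oh(|K|)$ words, with a constant \emph{independent of $C$}.

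\paragraph{Long repeats pay for their index.}
A constant fraction of the blocks in $K$ can be replaced by pointers to copies that remain in the text. This frees $\Omega(C|K|)$ words, which is more than the index needs once $C$ is large enough. In Section~\ref{sec:bit}, we gather the free space at the front of the text and write the index there. The one extra bit says whether $K$ is empty.

\paragraph{Borrowed ideas.}
Section~\ref{sec:phrases} adapts the LCE algorithm of~\cite{KK} and the small-alphabet reduction of~\cite{KRRW}. Replacing blocks by pointers to retained blocks is one level of a block tree~\cite{BT}. Compressing part of the input to gain room is familiar from in-place algorithms~\cite{FMP,Pre}. The change of base in Section~\ref{sec:base} is that of Dodis, Pătraşcu, and Thorup~\cite{DPT}. The lower bound uses the granularity of the probabilities that few probes can produce, as in Viola's work~\cite{Vio}. Our contribution is to make the index proportional to the amount of long repeats, so that the saving covers it for every text, and to do so in optimal time.

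\section{Strings, Periods, and Basic Tools}\label{sec:prelim}

A \emph{fragment} $S[i\dd j)$ is a range of positions in a string $S$. We write $x\cong y$, and say that $x$ and $y$ \emph{match}, if they spell the same string. The smallest period of $v$ is $\per(v)$. We may assume that $n$ exceeds any fixed constant. All auxiliary structures are built for a simulated machine with words of $\Theta(\log n)$ bits, and their sizes are measured in such words.

The following facts are standard consequences of the periodicity lemma~\cite{FW}.

\begin{fact}\label{fct:per}
Let $p=\per(v)$.
\begin{enumerate}[label=(\alph*)]
\item Every substring of $v$ of length at least $2p$ has smallest period $p$.
\item All occurrences in $v$ of a string of length at least $p$ start at positions congruent modulo $p$.
\end{enumerate}
\end{fact}

\begin{fact}[see~\cite{KRRW}]\label{fct:prog}
If $|y|<2|x|$, the starting positions of the occurrences of $x$ in $y$ form an arithmetic progression.
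\end{fact}

To answer an IPM query, it thus suffices to find $\Oh(1)$ progressions of occurrences of $x$ that together include all those in $y$. We trim them to $y$ and keep the first two positions and the last position of their union. Note also that, if $|x|\le|y|<2|x|$, every length-$|x|$ subfragment of $y$ contains the position $y[|x|-1]$. We call this position the \emph{pivot} of the query.

We use the result that we improve upon as a black box, in its large-alphabet form.

\begin{proposition}[\cite{KRRW,KK}]\label{prp:linear}
For a string in $[0\dd m)^m$, one can deterministically build in $\Oh(m)$ time a structure of $\Oh(m)$ words that answers LCE and IPM queries in $\Oh(1)$ time.
\end{proposition}

\subsection{Synchronizing Sets}

\begin{definition}[Kempa and Kociumaka~\cite{KK}]
Let $|S|=N$ and $1\le\tau\le N/2$. For a set $\Sync\subseteq[0\dd N-2\tau]$, call the fragments $S[s\dd s+2\tau)$ with $s\in\Sync$ \emph{synchronizing}. The set is \emph{$\tau$-synchronizing} if it satisfies two conditions.
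\begin{description}
\item[Consistency:] A fragment that matches a synchronizing fragment is synchronizing.
\item[Density:] A fragment of length $3\tau-1$ contains no synchronizing fragment if and only if its smallest period is at most $\tau/3$.
\end{description}
\end{definition}

\begin{proposition}[Ellert and Kociumaka~\cite{EK}]\label{prp:sync}
Given a packed string $S\in[0\dd\sigma)^N$ with $\sigma=N^{\Oh(1)}$ and an integer $1\le\tau\le N/2$, one can deterministically construct a sorted $\tau$-synchronizing set of size less than $70N/\tau$ in $\Oh(N/\log_\sigma N+N/\tau)$ time.
\end{proposition}

\subsection{Short Strings and Dictionaries}

Let $\kappa=\ceil{\log_\sigma n}=\Theta(\log_\sigma n)$. A string is \emph{short} if its length is $\Oh(\kappa)$. We represent a short string by its length and its value in base $\sigma$. A string is \emph{readable} if each of its short fragments can be retrieved in $\Oh(1)$ time.

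\begin{lemma}\label{lem:short}
With a universal table of $\Oh(n^\eps)$ bits, built in $\Oh(n^\eps)$ time, the following operations on short strings take $\Oh(1)$ time: taking substrings, concatenation, conversion to and from the packed form, $\lcp$, $\lcs$, and finding the first, second, and last occurrence of one string in another.
\end{lemma}
\begin{proof}
Substrings and concatenation need only the powers of $\sigma$. Let $\mu=\floor{\frac\eps4\log_\sigma n}$. If $\mu=0$, short strings have constant length. Otherwise, we tabulate conversions, $\lcp$, $\lcs$, and occurrence bitmasks for all pairs of strings of lengths at most $\mu$ and $2\mu$. There are $\Oh(n^{3\eps/4})$ such pairs. A short string consists of $\Oh(1)$ pieces of length at most $\mu$, which we process one by one.

For matching, we obtain the occurrence mask of each piece of the pattern from $\Oh(1)$ overlapping windows of the other string. We then intersect the suitably shifted masks. The extreme set bits of a mask can be found in $\Oh(1)$ time~\cite{FrW}.
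\end{proof}

\begin{lemma}\label{lem:dict}
Let $A\subseteq[0\dd Z)$ with $Z\le n$ be given as a sorted list.
\begin{enumerate}[label=(\alph*)]
\item For any integer $1\le\beta=\Oh(\log n)$, rank queries on $A$ take $\Oh(1)$ time using $\Oh(1+|A|+Z/\beta)$ words and as much preprocessing time. The constant in the space bound is absolute.
\item A dictionary with key set $A$ and $\Oh(1)$ words per key can be stored in $\Oh(1+|A|)$ words, with $\Oh(1)$-time lookups and $\Oh(Z)$-time construction.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Split the universe into buckets of width $\beta$. For each bucket, store the number of elements preceding it and a fusion tree~\cite{PT} on its $\Oh(\log n)$ elements.

(b) If $|A|\ge Z/\log n$, use (a) with $\beta=\ceil{\log n}$. Otherwise, use Ružić's deterministic linear-size dictionary~\cite{Ruz}, which is built in $\Oh(|A|\log^2\log|A|)=\Oh(Z)$ time.
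\end{proof}

\section{IPM Queries via Phrases}\label{sec:phrases}

In this section, we reduce queries on a string to queries on a shorter string of phrase names. Let $S$ be a readable string of length $N\le n$, let $\tau=\Oh(\kappa)$, and let $\Sync=\{s_0<\dots<s_{m-1}\}$ be a $\tau$-synchronizing set of $S$. We add the sentinel $s_m=N-2\tau+1$. For $a\in[0\dd m)$, the $a$th \emph{phrase} is $P_a=S[s_a\dd s_{a+1})$. Let $M\in[0\dd m)^m$ be a string such that $M[a]=M[b]$ if and only if $P_a\cong P_b$.

\begin{lemma}\label{lem:gap}
If $0\le i$, $i+\tau\le j\le s_m$, and $[i\dd j)\cap\Sync=\emptyset$, then $\per(S[i\dd j+2\tau-1))\le\tau/3$. Consequently, a phrase is determined by its length and its first $\tau+1$ symbols (all of them, if there are fewer).
\end{lemma}
\begin{proof}
By density, each length-$(3\tau-1)$ window of this fragment has smallest period at most $\tau/3$. Consecutive windows share $3\tau-2$ symbols, so these periods are equal by Fact~\ref{fct:per}(a). For a phrase longer than $\tau+1$, apply this to $i=s_a+1$ and $j=s_{a+1}$. By Fact~\ref{fct:per}(a), the period is that of $S[i\dd i+\tau)$.
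\end{proof}

\begin{proposition}\label{prp:reduce}
Suppose that rank and select queries on $\Sync$, and LCE and IPM queries on $M$, take $\Oh(1)$ time. Then LCE and IPM queries on $S$ take $\Oh(1)$ time.
\end{proposition}

The next two subsections prove this proposition.

\subsection{Answering LCE Queries}

It suffices to compute $\lcp$ for suffixes and $\lcs$ for prefixes of $S$. In the forward case, we move two pointers $i,j$ to the right over matching symbols, using the following procedure.

\medskip\noindent\textbf{Procedure} \Hop
\begin{enumerate}[label=(\Alph*)]
\item Compare the next $3\tau$ symbols at $i$ and at $j$. If there is a mismatch or $S$ ends earlier, finish the query using Lemma~\ref{lem:short}.
\item Let $d,d'>0$ be the distances from $i$ and $j$ to the nearest larger elements of $\{s_0,\dots,s_m\}$. Advance both pointers by $e=\min(d,d')$.
\item Compare the next $2\tau$ symbols, finishing the query as in (A) if they do not match.
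\end{enumerate}

\begin{claim}
\Hop{} advances only over matching symbols. If it does not finish the query, then $d=d'$ and the pointers stop at the starts of matching synchronizing fragments.
\end{claim}
\begin{proof}
If $e\le3\tau$, the skipped symbols were compared in (A). Otherwise, by Lemma~\ref{lem:gap}, the fragments $S[i+1\dd i+e+2\tau-1)$ and $S[j+1\dd j+e+2\tau-1)$ have smallest periods at most $\tau/3$. They share a prefix of length $3\tau-1$, so the periods are equal and the fragments match.

After (B), one pointer lies in $\{s_0,\dots,s_m\}$. If (C) finds no mismatch, this pointer is not $s_m$, because only $2\tau-1$ symbols follow $s_m$. By consistency, the other pointer is in $\Sync$ too, and hence $d=d'$.
\end{proof}

We first call \Hop. If the query is not finished, the pointers are at some $s_a$ and $s_b$. We compute $h=\lcp(M[a\dd m),M[b\dd m))$, move the pointers to $s_{a+h}$ and $s_{b+h}$, and call \Hop{} again. This call finishes the query: otherwise, the claim would give $P_{a+h}\cong P_{b+h}$, contradicting the choice of $h$.

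Backward queries can use the same string $M$. Consistency and density are symmetric under reversal, so \Hop{} has a mirror image that moves left and stops at the \emph{ends} of synchronizing fragments. Suppose that its first call stops at $s_a+2\tau$ and $s_b+2\tau$. Let $h=\lcs(M[0\dd a),M[0\dd b))$. Then $S[s_{a-h}\dd s_a+2\tau)\cong S[s_{b-h}\dd s_b+2\tau)$, so we may move to $s_{a-h}+2\tau$ and $s_{b-h}+2\tau$. If a second call did not finish the query, we would have
\[S[s_{a-h-1}\dd s_{a-h}+2\tau)\cong S[s_{b-h-1}\dd s_{b-h}+2\tau).\]
This would give $P_{a-h-1}\cong P_{b-h-1}$, again a contradiction.

\subsection{Answering IPM Queries}

The following lemma verifies a whole progression of candidates at once.

\begin{lemma}\label{lem:extend}
Let $z$ be a subfragment of $x$ with a period $D\le|z|$, and let $z'\cong z$. Let $\Gamma$ be the maximal fragment of $S$ that contains $z'$ and has period $D$. Call an occurrence of $x$ \emph{aligned} if its copy of $z$ lies in $\Gamma$ and starts at a position congruent modulo $D$ to the start of $z'$. The aligned occurrences form an arithmetic progression, which can be computed with $\Oh(1)$ LCE queries.
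\end{lemma}
\begin{proof}
Let $x^\circ$ be the maximal subfragment of $x$ that contains $z$ and has period $D$. Both $x^\circ$ and $\Gamma$ are found by LCE queries. In an aligned occurrence, the copy of $x^\circ$ has period $D$ and shares at least $D$ positions with $\Gamma$, so it lies in $\Gamma$.

Suppose that $x^\circ=x$. Every length-$|x|$ subfragment of $\Gamma$ in the right residue class has period $D$ and agrees with $x$ on $D$ consecutive positions, so it matches $x$. These subfragments are therefore exactly the aligned occurrences.

Suppose next that $x^\circ$ ends before $x$ does. The following symbol of $x$ breaks the period, so in an aligned occurrence the copy of $x^\circ$ ends exactly where $\Gamma$ ends. This leaves one candidate, which we test with an LCE query. The case where $x^\circ$ starts after $x$ does is symmetric.
\end{proof}

Consider a query $(x,y)$ with $|x|\le|y|$. If $|x|<6\tau$, both fragments are short and Lemma~\ref{lem:short} applies. Otherwise, we split the range of possible starting positions in half, so that we may assume $|y|\le\frac32|x|$. Let $t$ be the start of the length-$|x|$ suffix of $y$. As $2|x|-|y|\ge3\tau$, every occurrence of $x$ in $y$ contains $S[t\dd t+2\tau)$. One rank query at each end of $x$ tells us which of the following cases holds.

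\paragraph{Case 1: $x$ contains no synchronizing fragment.}
By Lemma~\ref{lem:gap}, $p=\per(x)\le\tau/3$. Let $z=x[0\dd\tau)$. By Fact~\ref{fct:per}(b), $p$ is the position of the second occurrence of $z$ in $x[0\dd2\tau)$, so we can compute it. We then search for an occurrence $z'$ of $z$ in $S[t\dd t+2\tau)$. Every length-$2\tau$ substring of $x$ contains $z$, so if there is no such $z'$, the answer is empty.

Otherwise, each occurrence of $x$ in $y$ contains $z'$ and has period $p$. It therefore lies in $\Gamma$ and, by Fact~\ref{fct:per}(b), is aligned with respect to $z$, $z'$, and $D=p$. Lemma~\ref{lem:extend} finds all these occurrences.

\paragraph{Case 2: the synchronizing fragments in $x$ start at $s_a,\dots,s_{a+h}$.}
Let $x'$ be an occurrence of $x$ in $y$. By consistency, the synchronizing fragments in $x'$ lie at the same offsets as those in $x$. So they start at $s_{a'},\dots,s_{a'+h}$ for some index $a'$, this index determines $x'$, and $M[a'\dd a'+h)\cong M[a\dd a+h)$.

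Let $g=|\Sync\cap[0\dd t)|$. Since $x'$ starts no later than $t$, we have $a'\le g$. Since $x'$ ends no earlier than $t+2\tau$, we have $a'+h+1\ge g$. Thus,
\[a'\in[g-h-1\dd g].\]
If $h=0$, we test the two candidates with LCE queries. Otherwise, at most three IPM queries on $M$ find all occurrences of $M[a\dd a+h)$ that start in this range. A resulting progression with a single term is tested directly.

Consider a progression $a'_0<\dots<a'_q$ with $q\ge1$. Its difference $e$ is less than $h$, and $M[a'_0\dd a'_q+h)$ has period $e$. Let $z=S[s_a\dd s_{a+h})$ and $D=s_{a+e}-s_a<|z|$. Expanding names to phrases, we see that $S[s_{a'_0}\dd s_{a'_q+h})$ has period $D$ and that $s_{a'_i}=s_{a'_0}+iD$. Hence, every occurrence of $x$ whose index belongs to the progression is aligned with respect to $z$, $z'=S[s_{a'_0}\dd s_{a'_0+h})$, and $D$. Lemma~\ref{lem:extend} finds them.

\medskip
In both cases we obtain $\Oh(1)$ progressions, which we merge as described after Fact~\ref{fct:prog}. This proves Proposition~\ref{prp:reduce}.

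\begin{corollary}\label{cor:sparse}
Let $\kappa\le\tau=\Oh(\kappa)$, and let $S$ be a readable string over $[0\dd\sigma)$ of length $N\in[2\tau\dd n]$. In $\Oh(n/\kappa)$ time, one can build an index that, together with access to $S$, answers LCE and IPM queries on $S$ in $\Oh(1)$ time. The index has $\Oh(N/\tau)$ words, where the constant is absolute; in particular, it does not depend on $\tau/\kappa$.
\end{corollary}
\begin{proof}
We obtain $\Sync$ from Proposition~\ref{prp:sync}. If $N<\sqrt n$, we first replace the symbols by their ranks, which takes $\Oh(N\log N)$ time. By Lemma~\ref{lem:gap}, each phrase is identified by a key of $\Oh(\log n)$ bits, so radix sort yields $M$ in $\Oh(m+\sqrt n)$ time.

The index consists of the list $s_0,\dots,s_m$, the structure of Lemma~\ref{lem:dict}(a) for $\Sync$ with $\beta=\tau$, and the structure of Proposition~\ref{prp:linear} for $M$. It stores no symbols of $S$, and $m<70N/\tau$. Proposition~\ref{prp:reduce} answers the queries.
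\end{proof}

\section{IPM Queries via Long Repeats}\label{sec:repeats}

Let $\ell=C\kappa$, where the integer constant $C$ is fixed in Section~\ref{sec:bit}. Running times below may depend on $C$, but the constants in space bounds do not. We cut $T$ into \emph{blocks} $B_j=T[j\ell\dd(j+1)\ell)$, of which the last may be incomplete. A fragment is \emph{repeated} if some other fragment of $T$ matches it. A \emph{source} of a complete block is a fragment that matches the block and is disjoint from it. A source need not be aligned with the blocks.

\subsection{Finding the Repeats}

\begin{lemma}\label{lem:K}
In $\Oh(n/\kappa)$ time, one can compute a set $K$ of complete blocks, each with a source, such that every repeated fragment of length $9\ell$ contains a block of $K$.
\end{lemma}
\begin{proof}
We add blocks to $K$ by two rules, keeping one source per block.

\emph{Rule 1.} For each $j$ with $(j+3)\ell\le n$, use Lemma~\ref{lem:short} to test whether $T[j\ell\dd(j+2)\ell)$ occurs at $j\ell+p$ for some $p\in[1\dd\ell]$. If so, $T[j\ell\dd(j+2)\ell+p)$ has period $p$. We add $B_j$, with the source that starts $p\ceil{\ell/p}\in[\ell\dd\ell+p)$ positions to its right.

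\emph{Rule 2.} Build a $3\ell$-synchronizing set of $T$ using Proposition~\ref{prp:sync}. Radix sort its $\Oh(n/\ell)$ synchronizing fragments, which are short. To each fragment $f$ in a class of at least two matching ones, assign another member $f'$ of the class. If the starts of $f$ and $f'$ are at least $\ell$ apart, add the first complete block in $f$, with the corresponding part of $f'$ as its source.

Both rules take $\Oh(n/\kappa)$ time. A fragment of length at least $4\ell$ with a period at most $\ell$ contains three consecutive complete blocks, and Rule~1 adds the first of them.

Now let $v$ be a repeated fragment of length $9\ell$. By density, its prefix of length $9\ell-1$ either has a period at most $\ell$, in which case we are done, or contains a synchronizing fragment $f$. This fragment is repeated, so by consistency it was assigned some $f'$. Either Rule~2 adds a block contained in $f$, or the starts of $f$ and $f'$ are less than $\ell$ apart. In the latter case, $f$ has length $6\ell$ and a period less than $\ell$, so Rule~1 applies.
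\end{proof}

We cannot delete all blocks of $K$, since their sources would be deleted too. A constant fraction is enough.

\begin{lemma}\label{lem:U}
In $\Oh(n/\kappa)$ time, one can find $U\subseteq K$ with $|U|\ge|K|/18$ such that no source of a block in $U$ intersects a block in $U$.
\end{lemma}
\begin{proof}
Join each block of $K$ by an edge to the at most two blocks of $K$ that intersect its source. This graph has no loops and at most $2|K|$ edges, so at least half of its vertices have degree at most $8$. A greedy independent set among these vertices contains at least a ninth of them.
\end{proof}

\subsection{Indexing the Repeats}

\begin{proposition}\label{prp:index}
In $\Oh(n/\kappa)$ time, one can build an index of $\Oh(|K|)$ words, with a constant independent of $C$, that answers LCE and IPM queries in $\Oh(1)$ time provided that $T$ is readable. If $K=\emptyset$, it suffices to know this fact, and no index is needed.
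\end{proposition}
\begin{proof}
Call a block $B_j$ \emph{relevant} if $|j-j'|\le9$ for some $B_{j'}\in K$. An \emph{island} is a maximal fragment made of relevant blocks. Each position of a repeated fragment of length at least $9\ell$ lies in a repeated subfragment of length exactly $9\ell$. By Lemma~\ref{lem:K}, that position is in a relevant block. Hence:
\begin{equation}\label{eq:island}
\text{every repeated fragment of length at least $9\ell$ lies within one island.}
\end{equation}

If $K\ne\emptyset$, let $S$ be the concatenation of the islands, so that $2\ell\le|S|\le19|K|\ell$. We do not store $S$. Instead, the index consists of:
\begin{itemize}
\item the sorted list of the relevant blocks, which makes $S$ readable through $T$;
\item a dictionary (Lemma~\ref{lem:dict}(b)) that maps each relevant block to its position in $S$ and to the endpoints of its island;
\item the index of Corollary~\ref{cor:sparse} for $S$ with $\tau=\ell$.
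\end{itemize}
Each part has $\Oh(|K|)$ words.

\paragraph{LCE queries.}
For distinct suffixes of $T$, we first compare $9\ell$ symbols using Lemma~\ref{lem:short}. If this does not settle the query, both occurrences of the longest common prefix lie within islands, by~\eqref{eq:island}. We ask the corresponding query in $S$ and cap the result by the distances to the ends of the two islands. Backward queries are symmetric.

\paragraph{IPM queries.}
If $|x|<9\ell$, we use Lemma~\ref{lem:short}. If $|x|\ge9\ell$ and $x$ does not lie within an island, then by~\eqref{eq:island} its only occurrence is $x$ itself, and we check whether $y$ contains it.

In the remaining case, every occurrence of $x$ lies within an island. The occurrences in $y$ all contain the pivot, so they lie in the island of the pivot; if the pivot is in no island, there are none. We intersect $y$ with that island, ask the corresponding IPM query in $S$, and shift the answer back to $T$.
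\end{proof}

\section{IPM Queries with One Bit of Redundancy}\label{sec:bit}

We may assume that $c$ is an integer. Let $g=(2c+4)\kappa$. We first encode $T$ and its index as a string of $n$ symbols and a flag, and then convert this pair to bits.

\subsection{Storing the Index Inside the Text}

\begin{proposition}\label{prp:W}
In $\Oh(n/\kappa)$ time, one can transform $T$ into a string $W\in[0\dd\sigma)^n$ and a flag $\phi\in\{0,1\}$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item If $\phi$ is known and $W$ is readable, then extraction, LCE, and IPM queries on $T$ take $\Oh(1)$ time.
\item If $\phi=1$, then $W$ begins with $2g$ zeros.
\end{enumerate}
\end{proposition}
\begin{proof}
If $K=\emptyset$, we set $W=T$ and $\phi=0$, and Proposition~\ref{prp:index} applies. Otherwise, we set $\phi=1$. Let $U$ be the set from Lemma~\ref{lem:U}, let $u=|U|\ge1$, and let $F=\{B_0,\dots,B_{u-1}\}$. Since $|F\setminus U|=|U\setminus F|$, we can fix a bijection $\pi\colon F\setminus U\to U\setminus F$.

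Let $\mathcal I$ consist of the index of Proposition~\ref{prp:index} and a \emph{relocation dictionary}, built with Lemma~\ref{lem:dict}(b). The dictionary maps each block of $U$ to the position of its source, and each block $B\in F\setminus U$ to $\pi(B)$.

A \emph{cell} of $\kappa$ symbols can hold $\floor{\log n}$ bits. So $\mathcal I$ fits in $c_0|K|$ cells, for an integer constant $c_0$ that does not depend on $C$. We now fix
\[C=18c_0+4c+8.\]
The blocks of $F$ then comprise $uC\ge c_0|K|+4c+8$ cells. This is enough for $2g=(4c+8)\kappa$ zeros followed by $\mathcal I$.

To obtain $W$ from $T$, we copy each block $B\in F\setminus U$ over the block $\pi(B)$, and then overwrite the blocks of $F$ with the zeros and $\mathcal I$. Each word of $\mathcal I$ can be read directly from $W$ in $\Oh(1)$ time.

It remains to show that $T$ is readable. A short fragment meets $\Oh(1)$ blocks, and we look up each of them in the relocation dictionary. A block outside $U\cup F$ is still in its place. A block $B\in F\setminus U$ is in the place of $\pi(B)$. For a block of $U$, we read its source instead. The source meets at most two blocks and, by Lemma~\ref{lem:U}, neither is in $U$, so no further source is followed. Proposition~\ref{prp:index} now answers the queries.
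\end{proof}

If $\sigma$ is a power of two, we store $W$ and $\phi$ as they are, in $n\log\sigma+1$ bits, and Theorem~\ref{thm:main} follows.

\subsection{Arbitrary Alphabet Sizes}\label{sec:base}

We use the construction of Dodis, Pătraşcu, and Thorup~\cite{DPT}. We include the proof because we need the redundancy before rounding and have to accommodate the flag.

\begin{lemma}\label{lem:base}
A pair $(W,\phi)$ satisfying Proposition~\ref{prp:W}(b) can be stored in $\ceil{n\log\sigma+n^{-c}}$ bits so that $\phi$ is available and $W$ is readable. This takes $\Oh(n/\kappa)$ time and uses $\Oh(\log n)$ universal words.
\end{lemma}
\begin{proof}
Write $n=r+\nu g$ with $r\in[g\dd2g)$. View $W$ as a \emph{head} of $r$ symbols followed by digits $x_1,\dots,x_\nu\in[0\dd X)$, where $X=\sigma^g\ge n^{2c+4}$. Let $G=\ceil{\sqrt X}$. Arrange the digits in a binary heap, where node $v$ has children $2v$ and $2v+1$.

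We process the nodes bottom-up, and node $v$ passes a \emph{spill} $q_v\in[0\dd Q_v)$ to its parent. Let $y_v\in[0\dd Y_v)$ encode the spills of its children, where $Y_v=Q_{2v}Q_{2v+1}$ and $Q=1$ for a missing child. Define
\[\beta_v=\ceil{\log(Y_vG)},\qquad D_v=\floor{2^{\beta_v}/Y_v}\in[G\dd2G),\qquad Q_v=\ceil{X/D_v}\le G.\]
Node $v$ stores $y_vD_v+(x_v\bmod D_v)$ in a field of $\beta_v$ bits and passes on $q_v=\floor{x_v/D_v}$.

One last field stores $q_1$ together with a number in $[0\dd\sigma^r]$. This number is the head if $\phi=0$. It is $\sigma^r$ if $\phi=1$, in which case the head is known to be zero.

Each digit $x_v$ is recovered from the field of $v$ and the field of its parent (the last field, for the root). The parameters of a node depend only on the shape of its subtree. The nodes at any one depth form at most three intervals of equal shape. Thus, $\Oh(\log n)$ universal words give the parameters and the address of each field in $\Oh(1)$ time.

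As for the size, we have
\[2^{\beta_v}Q_v\le Y_v(D_v+1)(X/D_v+1)=XY_v\bigl(1+\Oh(X^{-1/2})\bigr).\]
Multiplying over all $v$ and using $\prod_vY_v=\prod_{v\ge2}Q_v$, we get $Q_1\prod_v2^{\beta_v}\le X^\nu(1+\Oh(X^{-1/2}))^\nu$. Since $\sigma^r\ge X$, the total number of bits is
\[\Bigl\lceil\log\Bigl((\sigma^r+1)\,Q_1\prod_v2^{\beta_v}\Bigr)\Bigr\rceil\le\ceil{n\log\sigma+\Oh(nX^{-1/2})}\le\ceil{n\log\sigma+n^{-c}}.\qedhere\]
\end{proof}

Theorem~\ref{thm:main} follows from Proposition~\ref{prp:W} and Lemma~\ref{lem:base}. The universal table consists of the table of Lemma~\ref{lem:short} and the words of Lemma~\ref{lem:base}.

\section{The Redundancy Is Necessary}\label{sec:lb}

The two halves of a random text match with exponentially small probability. A few probes cannot certify so rare an event unless the memory has enough unused states.

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
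Let $s=n\log\sigma+r$. The number of memory states that encode no text is $2^s(1-2^{-r})\le2^sr$. The number of states that encode a text with $T[0\dd h)\cong T[h\dd2h)$ is $\sigma^{n-h}\le2^s\sigma^{-h}$.

Run the query algorithm on the encoding of $0^n$. It reads at most $tw$ bits, and its answer says that the two fragments match. At least $2^{s-tw}$ memory states agree with this encoding on the bits read, and the algorithm gives the same answer on all of them. Each such state must be of one of the two kinds counted above. Hence, $2^{s-tw}\le2^s(r+\sigma^{-h})$.
\end{proof}

\section{IPM Queries in Texts of Low Entropy}\label{sec:entropy}

In this section, we prove Theorem~\ref{thm:entropy}. We apply Proposition~\ref{prp:reduce} to $S=T$ with $\tau=\floor{\frac1{10}\log_\sigma n}=\Theta(\kappa)$ and a synchronizing set of size $m=\Oh(n/\tau)$. The string $M$ is written in a binary code that preserves occurrences, and the result is stored using Theorem~\ref{thm:main}.

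We say that a component is \emph{small} if it takes $\Oh((n/\tau)\log\log n)$ bits. Raman, Raman, and Rao~\cite{RRR} store a subset $A\subseteq[0\dd Z)$ in $\log\binom Z{|A|}+\Oh(Z\log\log Z/\log Z)$ bits with constant-time rank and select. This is small whenever $|A|=\Oh(n/\tau)$ and $Z=\Oh(n\log\sigma)$. We store $\Sync$ in this way.

\subsection{Encoding the Phrases}

At most $\sqrt n$ phrases are longer than $\sqrt n$. By Lemma~\ref{lem:gap} and $\sigma^{\tau+1}\le n^{1/5}$, the remaining phrases spell at most $n^{0.7}$ distinct strings. Sort the distinct phrases by non-increasing frequency, and let $\rho(P)\le2n^{0.7}$ be the rank of $P$, counted from $1$.

The \emph{description} of $P$ is the shorter of two bit strings: a $0$ followed by $\rho(P)$ in binary, or a $1$ followed by the base-$\sigma$ number $1P$ in binary. Distinct phrases get distinct descriptions, of length at most $\min(\log\rho(P),|P|\log\sigma)+3$.

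Let $\lambda=\ceil{\log\log n}+2$. For $b+1\le\log n$, a union bound shows that at least half of the bit strings of length $b+1$ avoid the \emph{marker} $0^\lambda$. We can therefore map the descriptions of each length $b$ injectively to marker-free strings of length $b+1$. If the description of $P$ is mapped to $v$, the \emph{codeword} of $P$ is $0^\lambda1v1$. Its length is at most
\begin{equation}\label{eq:code}
\min(\log\rho(P),|P|\log\sigma)+\Oh(\log\log n).
\end{equation}

Let $E$ consist of the codewords of $P_0,\dots,P_{m-1}$ and a final marker, padded with ones to length at least $\sqrt n$. The marker occurs in $E$ exactly at the starts $e_0,\dots,e_{m-1}$ of the codewords and at the start $e_m$ of the final marker. Consequently,
\begin{equation}\label{eq:occ}
E[e_a\dd e_{a+h}+\lambda)\text{ occurs exactly at those }e_{a'}\text{ for which }M[a'\dd a'+h)\cong M[a\dd a+h).
\end{equation}
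By~\eqref{eq:code}, $|E|=\Oh(n\log\sigma)$. So the rank and select structure for $\{e_0,\dots,e_m\}$ is small. We store $E$ using Theorem~\ref{thm:main}, in $|E|+1$ bits and a small table.

The length of $E$ is bounded by a standard argument for parsings; see~\cite{FV,Gan}.

\begin{lemma}
For every $k\ge0$, we have $|E|\le nH_k(T)+\Oh((n/\tau)(k\log\sigma+\log\log n))$.
\end{lemma}
\begin{proof}
Let $\Pr(\alpha\mid v)$ be the fraction of the symbols following occurrences of $v\in[0\dd\sigma)^k$ in $T$ that equal $\alpha$, or $0$ if there are no such symbols. By definition, $nH_k(T)=-\sum_{i=k}^{n-1}\log\Pr(T[i]\mid T[i-k\dd i))$. For a non-empty string $P$, let
\[Q(P)=\frac{\sigma^{-\min(k,|P|)}}{|P|(|P|+1)}\prod_{i=k}^{|P|-1}\Pr(P[i]\mid P[i-k\dd i)).\]
These values sum to at most $1$. If the distinct phrases were ranked by non-increasing $Q$, the rank of $P$ would thus be at most $1/Q(P)$. Ranking by frequency minimizes the sum of the logarithms of the ranks, so
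\[\sum_{a<m}\log\rho(P_a)\le\sum_{a<m}\log\frac1{Q(P_a)}\le nH_k(T)+mk\log\sigma+2\sum_{a<m}\log(|P_a|+1).\]
The phrases are disjoint and $m=\Oh(n/\tau)$, so the last sum is $\Oh((n/\tau)\log\log n)$ by concavity. The lemma follows from~\eqref{eq:code}.
\end{proof}

\subsection{Answering Queries}

It remains to provide the queries on $M$ and to make $T$ readable.

\paragraph{Queries on $M$.}
Let $L$ be the length of the longest common prefix of the suffixes of $E$ at $e_a$ and $e_b$. By~\eqref{eq:occ}, $\lcp(M[a\dd m),M[b\dd m))$ is the largest $h$ with $e_{a+h}+\lambda\le e_a+L$, which a rank query finds. Backward queries start from $e_a+\lambda$ and $e_b+\lambda$ and are symmetric.

Consider an IPM query with pattern $M[a\dd a+h)$ and text $M[i\dd j)$, and let $x=E[e_a\dd e_{a+h}+\lambda)$. By~\eqref{eq:occ}, we need the occurrences of $x$ in $E[e_i\dd e_j+\lambda)$. All of them contain the position $e_{i+h-1}$, where the codeword of the pivot starts. We intersect $E[e_i\dd e_j+\lambda)$ with the window of $2|x|-1$ bits centered at this position and ask one IPM query on $E$. Rank queries translate the first two occurrences and the last one back to $M$.

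\paragraph{Reading $T$.}
Cut $T$ into \emph{windows} of length $\tau$; it suffices to retrieve any one window in $\Oh(1)$ time. The prefix $T[0\dd s_0)$ is short or periodic by Lemma~\ref{lem:gap}, and the suffix $T[s_m\dd n)$ is short, so we describe both in $\Oh(1)$ words. The rest of a window consists of parts of at most two phrases and of \emph{inner} phrases, which it contains entirely. Rank and select queries locate their codewords in $E$.

Codewords have at most $0.8\log n$ bits. A table indexed by codewords stores the first $3\tau$ symbols of each distinct phrase and, for longer phrases, the period given by Lemma~\ref{lem:gap}. This yields any part of a phrase of length at most $\tau$. A second table decodes every concatenation of codewords that has at most $0.8\log n$ bits and expands to at most $\tau$ symbols. Both tables are small.

Call a window \emph{heavy} if the codewords of its inner phrases take more than $0.8\log n$ bits. The two tables recover all other windows. Since $\tau\log\sigma\le0.1\log n$, the bound~\eqref{eq:code} shows that a heavy window has $\Omega(\log n/\log\log n)$ inner phrases. Hence, there are $\Oh(m\log\log n/\log n)$ heavy windows. We store them explicitly, in $\Oh(\log n)$ bits each, and locate them with one more rank structure. This component is small as well.

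\medskip
All assumptions of Proposition~\ref{prp:reduce} now hold, and every component other than $E$ is small. The representation does not depend on $k$. This completes the proof of Theorem~\ref{thm:entropy}.

\begin{thebibliography}{99}\small
\bibitem{BCS} G. Bathie, P. Charalampopoulos, T. Starikovskaya. Internal pattern matching in small space and applications. CPM 2024. arXiv:2404.17502.
\bibitem{BT} D. Belazzougui, M. Cáceres, T. Gagie, P. Gawrychowski, J. Kärkkäinen, G. Navarro, A. Ordóñez, S. J. Puglisi, Y. Tabei. Block trees. \emph{J. Comput. Syst. Sci.} 117, 2021.
\bibitem{BK} O. Ben-Kiki, P. Bille, D. Breslauer, L. Gąsieniec, R. Grossi, O. Weimann. Towards optimal packed string matching. \emph{Theor. Comput. Sci.} 525, 2014.
\bibitem{CKW} P. Charalampopoulos, T. Kociumaka, P. Wellnitz. Faster approximate pattern matching: A unified approach. FOCS 2020.
\bibitem{DPT} Y. Dodis, M. Pătraşcu, M. Thorup. Changing base without losing space. STOC 2010.
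\bibitem{DK} A. Duyster, T. Kociumaka. Logarithmic-time internal pattern matching queries in compressed and dynamic texts. SPIRE 2024. arXiv:2503.03488.
\bibitem{EK} J. Ellert, T. Kociumaka. Time-optimal construction of string synchronizing sets. STACS 2026. arXiv:2602.11324.
\bibitem{FV} P. Ferragina, R. Venturini. A simple storage scheme for strings achieving entropy bounds. \emph{Theor. Comput. Sci.} 372, 2007.
\bibitem{FW} N. J. Fine, H. S. Wilf. Uniqueness theorems for periodic functions. \emph{Proc. Amer. Math. Soc.} 16, 1965.
\bibitem{FMP} G. Franceschini, S. Muthukrishnan, M. Pătraşcu. Radix sorting with no extra space. ESA 2007.
\bibitem{FrW} M. L. Fredman, D. E. Willard. Surpassing the information theoretic bound with fusion trees. \emph{J. Comput. Syst. Sci.} 47, 1993.
\bibitem{Gan} M. Gańczorz. Entropy lower bounds for dictionary compression. CPM 2019.
\bibitem{KK} D. Kempa, T. Kociumaka. String synchronizing sets: Sublinear-time BWT construction and optimal LCE data structure. STOC 2019.
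\bibitem{KRRW} T. Kociumaka, J. Radoszewski, W. Rytter, T. Waleń. Internal pattern matching queries in a text and applications. \emph{SIAM J. Comput.} 53, 2024. arXiv:1311.6235.
\bibitem{Kos} D. Kosolobov. Tight lower bounds for the longest common extension problem. \emph{Inf. Process. Lett.} 125, 2017. arXiv:1611.02891.
\bibitem{LV} G. M. Landau, U. Vishkin. Fast string matching with $k$ differences. \emph{J. Comput. Syst. Sci.} 37, 1988.
\bibitem{PT} M. Pătraşcu, M. Thorup. Dynamic integer sets with optimal rank, select, and predecessor search. FOCS 2014.
\bibitem{Pre} N. Prezza. Optimal substring equality queries with applications to sparse text indexing. \emph{ACM Trans. Algorithms} 17, 2021. arXiv:1803.01723.
\bibitem{RRR} R. Raman, V. Raman, S. S. Rao. Succinct indexable dictionaries with applications to encoding $k$-ary trees, prefix sums and multisets. \emph{ACM Trans. Algorithms} 3, 2007.
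\bibitem{Ruz} M. Ružić. Constructing efficient dictionaries in close to sorting time. ICALP 2008.
\bibitem{Tan} Y. Tanimura, T. Nishimoto, H. Bannai, S. Inenaga, M. Takeda. Small-space LCE data structure with constant-time queries. MFCS 2017. arXiv:1702.07458.
\bibitem{Vio} E. Viola. Bit-probe lower bounds for succinct data structures. \emph{SIAM J. Comput.} 41, 2012.
\end{thebibliography}

\end{document}
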